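# Spectral distance and quantum length between all generalized coherent states of the Moyal plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinetti, Mercati and Tomassini showed that Connes' spectral distance $d_D$ on the Moyal plane equals a modified quantum length $d'_L$ between translates of one oscillator eigenstate. Between translates of different eigenstates, they showed that the two are equivalent in two limits. We compare them on all such pairs. One always has $\frac34d'_L\le d_D\le d'_L$, with equality on the right exactly when the energies agree. Up to a uniformly bounded error, $d_D$ is a complete elliptic integral, and the limit values of $d_D/d'_L$ at large distance fill the interval $[2\sqrt2/\pi,1]$. We determine all sequences along which this ratio tends to $1$, and find a new regime: adjacent levels of high energy, with arbitrary translation. Finally, we compute the first correction to $d_D$ at large translation for arbitrary states with finite second moments.

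## I Introduction

A quantum plane has selfadjoint operators as coordinates, with $[q_1,q_2]=i\lambda_P^2$. It is the building block of the quantum spacetime of Doplicher, Fredenhagen and Roberts [9]. Since it has no points, metric statements concern states, and there are two natural ways to make them.

The first starts from the length operator [1, 2], given by $L^2=\sum_\mu(q_\mu\otimes\mathbb I-\mathbb I\otimes q_\mu)^2$. The square-length $d_{L^2}(\varphi,\tilde\varphi)=(\varphi\otimes\tilde\varphi)(L^2)$ does not vanish on the diagonal. This led Martinetti, Mercati and Tomassini [13] to the *modified quantum length*

$$d'_L(\varphi,\tilde\varphi)=\Big|d_{L^2}(\varphi,\tilde\varphi)-\sqrt{d_{L^2}(\varphi,\varphi)\,d_{L^2}(\tilde\varphi,\tilde\varphi)}\Big|^{1/2}.$$

The second is Connes' *spectral distance* [4] for the spectral triple $(\mathcal A,\mathcal H,D)$ of the Moyal plane [10],

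$$d_D(\varphi,\tilde\varphi)=\sup\{\varphi(f)-\tilde\varphi(f):\ f=f^*\in\mathcal A,\ \|[D,f]\|\le1\}.$$

They are compared in [13] on the set $\mathcal C$ of *generalized coherent states*, the translates $\alpha_z\omega_k$ of the eigenstates $\omega_k$ of the harmonic oscillator. We take $\lambda_P$ as the unit of length. Both quantities are invariant under translations and rotations, so every pair in $\mathcal C$ reduces to

$$(\omega_m,\ \alpha_\kappa\omega_n),\qquad m\le n,\quad\kappa\ge0,$$

with the translation along the first axis. Unless other arguments are shown, $d_D$ and $d'_L$ refer to this pair. Put

$$r_k=\sqrt{2k+1},\qquad v_k=\frac1{\sqrt{2k}},\qquad\delta=r_n-r_m,\qquad s=\sum_{k=m+1}^nv_k.$$

Then $d_{L^2}=\kappa^2+r_m^2+r_n^2$ and $d'_L=\sqrt{\kappa^2+\delta^2}$ [13]. The spectral distance is known on two families: $d_D=s$ when $\kappa=0$ [3], and $d_D=\kappa$ when $m=n$ [14]. From these and the triangle inequality, [13, Props. IV.5 and IV.8] obtains $d_D=d'_L$ for $m=n$. It also obtains $d_D/d'_L\to1$ when either $n$ or $\kappa$ tends to infinity with the other parameters fixed.

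Here all three parameters are free. For $m<n$ we prove the following.

- One has $\frac34d'_L\le d_D\le\sqrt{\kappa^2+s^2}<d'_L$ (section III). There are corresponding statements for the double Moyal plane and in every even dimension.

- With $\mathcal E(\kappa,\delta)=\frac1{2\pi}\int_0^{2\pi}|\kappa+\delta e^{i\vartheta}|\,d\vartheta$, one has
$$-\frac{n-m}n\ \le\ d_D-\mathcal E(\kappa,\delta)\ \le\ 4\sqrt{\frac{n-m}n}$$
(proposition IV.1). Hence $d_D$ and $d'_L$ are not equivalent at large distance, and the optimal asymptotic lower bound for their ratio is $2\sqrt2/\pi\approx0.9003$.

- The ratio tends to $1$ in exactly three regimes: $\kappa/\delta\to\infty$; $n\to\infty$ with $\kappa/\delta\to0$; and $n=m+1\to\infty$ with $\kappa$ arbitrary (proposition V.3).

- For any two centred states with finite second moments, $d_D(\alpha_\kappa\varphi,\tilde\varphi)^2-\kappa^2$ converges as $\kappa\to\infty$. The limit is the squared Wasserstein distance of order 2 between the laws of $q_2$ in the two states (proposition V.4).

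We do not determine the exact infimum of $d_D/d'_L$ over all of $\mathcal C$. It lies between $3/4$ and $2\sqrt2/\pi$.

Several tools come from earlier work. Differentiation along translations is used in [14], and the radial element of proposition III.2 comes from [3]. Wasserstein distances between Husimi functions were introduced in [16], and compared with $d_D$ through Berezin quantization in [6, §6]. Pythagoras inequalities for products of spectral triples are studied in [5, 7, 14]. Lin and Heng [11] obtained the Pythagoras equality for untranslated eigenstates in dimension four, by applying Cauchy–Schwarz to rows and columns of the commutator, as we do in section III. See [12] for a survey. To our knowledge, none of these works goes beyond the triangle inequality for pairs that differ both in position and in energy.

Section II collects the tools. Section III proves the global bounds and section IV the elliptic law. Section V treats the asymptotic regimes.

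**Notations.** We identify $\mathbb R^2$ with $\mathbb C$, and write $a=(q_1+iq_2)/\sqrt2$ and $N=a^*a$. Matrix elements $T_{jk}$ refer to the eigenbasis $|k\rangle$ of $N$, and $\operatorname{Re}T=(T+T^*)/2$. The Wasserstein distance of order $p$ is $W_p$; see [15] for Kantorovich duality and the gluing of couplings. For $m<n$ we put

$$\ell=\sqrt{\kappa^2+s^2},\qquad\cos\beta=\kappa/\ell,\qquad\sin\beta=s/\ell.$$

## II Transport and Lipschitz elements

### II.1 Commutative case

The classical orbit with the energy of $\omega_k$ is a circle of radius $r_k$. Consider two such circles, with radii $r_m<r_n$ and centres $\kappa$ apart. The homothety between them displaces the point of angle $\vartheta$ by $\kappa+\delta e^{i\vartheta}$. The root mean square of this displacement is $d'_L$. Its mean length is $\mathcal E(\kappa,\delta)$. This is also the distance $W_1$ between the uniform measures on the circles, as one sees by testing with the distance to the centre of the homothety.

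The function $\mathcal E$ is a complete elliptic integral of the second kind. It is a norm on $\mathbb R^2$, even and 1-Lipschitz in each variable, and so nondecreasing in each variable on $[0,\infty)$. Moreover

$$\frac{\mathcal E(\kappa,\delta)}{\sqrt{\kappa^2+\delta^2}}=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+e\cos\vartheta}\,d\vartheta,\qquad e=\frac{2\kappa\delta}{\kappa^2+\delta^2}.\tag{II.1}$$

The right side is concave and even in $e$. It therefore decreases from $1$ at $e=0$ to $2\sqrt2/\pi$ at $e=1$, that is at $\kappa=\delta$.

We also need the behaviour of $W_1$ under a large translation.

**Lemma II.1.** *Let $\mu,\nu$ be centred probability measures on $\mathbb R^2$ with finite second moments and second marginals $\mu_2,\nu_2$. Let $\mu+\kappa$ be the translate of $\mu$ along the first axis. As $\kappa\to+\infty$,*

$$W_1(\mu+\kappa,\nu)=\kappa+\frac{W_2(\mu_2,\nu_2)^2}{2\kappa}+o(1/\kappa).$$

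*Proof.* Given a coupling of $\mu$ and $\nu$, let $(X,Y)$ be the difference of the two points. Since $\mathbb EX=0$, the cost after translation is $\kappa+\mathbb E\Phi_\kappa/\kappa$, where

$$\Phi_\kappa=\kappa\Big(\sqrt{(\kappa+X)^2+Y^2}-\kappa-X\Big)\ge0.$$

One has $\Phi_\kappa\to Y^2/2$ uniformly on bounded sets. If $X\ge-\kappa/2$, then $\Phi_\kappa\le Y^2$. Otherwise $\Phi_\kappa\le2|X|(2|X|+|Y|)$. In both cases $\Phi_\kappa\le5(X^2+Y^2)$.

The marginals are fixed, so $X^2+Y^2$ is uniformly integrable over all couplings. Hence $\mathbb E\Phi_\kappa\to\mathbb EY^2/2$ uniformly in the coupling. By gluing, the infimum of $\mathbb EY^2$ is $W_2(\mu_2,\nu_2)^2$. ∎

### II.2 Moyal plane

In the Schrödinger representation, $\mathcal A$ is the algebra of rapidly decaying matrices. The derivatives are $\partial_1f=i[q_2,f]$ and $\partial_2f=-i[q_1,f]$. We write

$$\nabla f=\partial_1f+i\partial_2f=\sqrt2\,[a,f].$$

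For $f=f^*$, the operator $i[D,f]$ is off-diagonal in the spinor indices, with entries $\nabla f$ and $(\nabla f)^*$. Thus $\|[D,f]\|=\|\nabla f\|$ [14, §II]. A *test element* is a selfadjoint $f\in\mathcal A$ with $\|\nabla f\|\le1$.

Translations act by $\alpha_zq_\mu=q_\mu+z_\mu$ and $\alpha_z\varphi=\varphi\circ\alpha_z$. For $f=f^*$ and real $t$,

$$\frac d{dt}\alpha_tf=\operatorname{Re}\alpha_t\nabla f,\qquad f_{kk}-f_{k-1,k-1}=v_k(\nabla f)_{k-1,k}.\tag{II.2}$$

By [14], $d_D(\alpha_z\varphi,\alpha_{z'}\varphi)=|z-z'|$ for every state $\varphi$. Since $d_D$ is jointly convex, it follows that for probability measures $\mu,\nu$,

$$d_D\Big(\int\alpha_z\varphi\,d\mu(z),\int\alpha_z\varphi\,d\nu(z)\Big)\le W_1(\mu,\nu).\tag{II.3}$$

The next lemma allows unbounded elements.

**Lemma II.2.** *Let $f$ be a Hermitian matrix such that $f(N+1)^{-1/2}$ and $\nabla f$ are bounded. If $\varphi,\tilde\varphi$ have finite second moments, then*

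$$|\varphi(f)-\tilde\varphi(f)|\le\|\nabla f\|\,d_D(\varphi,\tilde\varphi).$$

*Proof.* Let $\chi=(1-\epsilon\log(N+1))_+$. The only nonzero entries of $[a,\chi]$ are at positions $(k-1,k)$, and they have modulus at most $\epsilon/\sqrt k$. So $(N+1)^{1/2}\nabla\chi$ and $(\nabla\chi)(N+1)^{1/2}$ have norm $O(\epsilon)$. By the Leibniz rule, the finite matrix $\chi f\chi$ satisfies $\|\nabla(\chi f\chi)\|\le\|\nabla f\|+O(\epsilon)$.

If $\rho$ is the density matrix of $\varphi$, then $(N+1)^{1/2}\rho^{1/2}$ is Hilbert–Schmidt. As $\epsilon\to0$, $\chi\to\mathbb I$ strongly, so $\varphi(\chi f\chi)\to\varphi(f)$. The same holds for $\tilde\varphi$. ∎

For $w>0$, let $\gamma_w$ be the centred pure Gaussian state in which $q_1,q_2$ are uncorrelated, with variances $1/(2w^2)$ and $w^2/2$. Let $P_z$ be the rank one projection defining $\alpha_z\gamma_w$, so that $\frac1{2\pi}\int P_z\,d^2z=\mathbb I$. The Husimi measure of $\varphi$ is

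$$dQ^w_\varphi=\frac1{2\pi}\varphi(P_z)\,d^2z.$$

Its characteristic function is the product of those of $\varphi$ and $\gamma_w$. Hence it is covariant under translations, and its second marginal is the law of $q_2$ convolved with a centred Gaussian of variance $w^2/2$. Comparing characteristic functions also gives

$$\varphi^w:=\int\alpha_z\gamma_w\,dQ^w_\varphi(z)=\int\alpha_z\varphi\,dG_w(z),\tag{II.4}$$

where $G_w$ is the centred Gaussian measure with covariance $\operatorname{diag}(w^{-2},w^2)$.

**Lemma II.3.** *For states with finite second moments,*

$$d_D(\varphi^w,\tilde\varphi^w)\le W_1(Q^w_\varphi,Q^w_{\tilde\varphi})\le d_D(\varphi,\tilde\varphi).$$

*Proof.* The first inequality is (II.3). The second is the Berezin bound of [6], with a squeezed Gaussian. Let $F\in C_c^\infty(\mathbb R^2)$ be real and 1-Lipschitz, and put $f=\frac1{2\pi}\int F(z)P_z\,d^2z$. Then

$$\nabla f=\frac1{2\pi}\int(\partial_1F+i\partial_2F)P_z\,d^2z.$$

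This has norm at most $1$, by Cauchy–Schwarz and the resolution of the identity. Since $\varphi(f)=\int F\,dQ^w_\varphi$, Kantorovich duality concludes. ∎

## III Length and distance between generalized coherent states

The quotient

$$\frac{v_k}{r_k-r_{k-1}}=\frac12\Big(\sqrt{1+\tfrac1{2k}}+\sqrt{1-\tfrac1{2k}}\Big)$$

increases from $(1+\sqrt3)/(2\sqrt2)$ to $1$. The ratio $s/\delta$ is a weighted mean of these quotients, and for given $n$ it is smallest when $m=0$. So, for $m<n$,

$$s^2<\delta^2\le(8-4\sqrt3)s^2,\qquad s/\delta\to1\ \text{ as }n\to\infty,\text{ uniformly in }m.\tag{III.1}$$

### III.1 Upper bound

**Proposition III.1.** *For all $m\le n$ and $\kappa\ge0$, one has $d_D\le\sqrt{\kappa^2+s^2}$.*

*Proof.* Assume $m<n$. We translate and change level at the same time. Write $t\in[0,1]$ as

$$t=\frac{v_{m+1}+\dots+v_{k-1}+pv_k}s,\qquad m<k\le n,\quad0\le p\le1.$$

We call *step $k$* the corresponding interval, which has length $v_k/s$. The path

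$$\sigma_t=\alpha_{t\kappa}\big((1-p)\omega_{k-1}+p\,\omega_k\big)$$

joins $\omega_m$ to $\alpha_\kappa\omega_n$. Let $f$ be a test element and $T=\alpha_{t\kappa}\nabla f$. By (II.2),

$$\frac d{dt}\sigma_t(f)=\ell\,\big((1-p)A_k+pB_k\big),\tag{III.2}$$

where

$$A_k=\operatorname{Re}(T_{k-1,k-1}\cos\beta+T_{k-1,k}\sin\beta),\qquad B_k=\operatorname{Re}(T_{kk}\cos\beta+T_{k-1,k}\sin\beta).$$

The first involves only row $k-1$ of $T$, and the second only column $k$. Rows and columns of a contraction have norm at most $1$. So $A_k,B_k\le1$ by Cauchy–Schwarz, and integration gives the result. ∎

### III.2 Lower bound

**Proposition III.2.** *For all $m\le n$ and $\kappa\ge0$, one has $d_D\ge s$ and $d_D^2\ge\kappa^2+s^2/\pi$.*

*Proof.* Take $f=\sum_k(v_1+\dots+v_k)|k\rangle\langle k|$. Then $\nabla f$ is the backward shift, and

$$(\partial_1^2+\partial_2^2)f=-\sqrt2\,[a^*,\nabla f]=\sqrt2\,\big(\sqrt{N+1}-\sqrt N\big)\ge0.$$

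The smooth radial function $z\mapsto\alpha_z\omega_n(f)$ is therefore subharmonic, so it is minimal at $0$. Lemma II.2 gives $d_D\ge\omega_n(f)-\omega_m(f)=s$.

Next take $f=q_1\cos\theta+|q_2|\sin\theta$. The operator $\nabla f=\cos\theta+i\sin\theta\operatorname{sgn}q_2$ is unitary. Applying lemma II.2 and optimizing $\theta$,

$$d_D^2\ge\kappa^2+\big(\omega_n(|q_2|)-\omega_m(|q_2|)\big)^2.$$

The law of $q_2$ in $\omega_k$ has density $h_k^2$, where $h_k$ is the Hermite function. The relations $h_k'=\sqrt{2k}\,h_{k-1}-xh_k$ and $h_{k-1}'=xh_{k-1}-\sqrt{2k}\,h_k$ give

$$(h_kh_{k-1})'=\sqrt{2k}\,(h_{k-1}^2-h_k^2),\qquad(h_k^2+h_{k-1}^2-2v_kx\,h_kh_{k-1})'=-2v_kh_kh_{k-1}.$$

Hence, with $j=\lfloor k/2\rfloor$,

$$\int_{\mathbb R}|x|(h_k^2-h_{k-1}^2)\,dx=2v_k\int_0^\infty h_kh_{k-1}\,dx=h_k(0)^2+h_{k-1}(0)^2=\frac{4^{-j}}{\sqrt\pi}\binom{2j}j.$$

This is at least $v_k/\sqrt\pi$. The case $k=1$ is clear, and $4^{-j}\binom{2j}j\ge(4j)^{-1/2}$ for $j\ge1$. Summing over $m<k\le n$ concludes. ∎

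**Corollary III.3.** *On all of $\mathcal C$,*

$$\tfrac34\,d'_L\le d_D\le d'_L,$$

*and $d_D=d'_L$ if and only if $m=n$.*

*Proof.* The upper bound and its equality case follow from proposition III.1 and (III.1). For the lower bound, proposition III.2 gives

$$d_L'^{\,2}\le\Big(\kappa^2+\frac{s^2}\pi\Big)+\Big(8-4\sqrt3-\frac1\pi\Big)s^2\le\Big(9-4\sqrt3-\frac1\pi\Big)d_D^2.$$

The last constant is less than $1.76$, hence less than $16/9$. ∎

### III.3 Double Moyal plane and higher dimension

As in [14], the double Moyal plane has algebra $\mathcal A^+\otimes\mathbb C^2$, where $\mathcal A^+$ is the unitization. Its Dirac operator is

$$D'=D\otimes\mathbb I+\Gamma\otimes\begin{pmatrix}0&\Lambda\\\bar\Lambda&0\end{pmatrix},$$

with $\Gamma$ the chirality and $\Lambda\ne0$. Let $d_{D'}$ be the distance between $\omega_m$ on the first sheet and $\alpha_\kappa\omega_n$ on the second.

**Proposition III.4.** *One has*

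$$d_D^2+|\Lambda|^{-2}\le d_{D'}^2\le\kappa^2+s^2+|\Lambda|^{-2}.$$

*In particular, the Pythagoras equality holds between any two eigenstates. For the value $|\Lambda|^{-2}=2r_mr_n$ chosen in [13], one has $d_{D'}^2\le d_{L^2}$, with equality if and only if $m=n$.*

*Proof.* The lower bound is the Pythagoras inequality of [14]. It follows by testing with $(f\cos\theta,\ f\cos\theta+|\Lambda|^{-1}\sin\theta)$. The case $m=n$ of the upper bound is also in [14], so let $m<n$.

Let $(f^1,f^2)$ be selfadjoint, with commutator $C$ of norm at most $1$, and put $b=|\Lambda|(f^2-f^1)$. The diagonal blocks of $C^*C\le\mathbb I$ give

$$TT^*+b^2\le\mathbb I,\qquad T^*T+b^2\le\mathbb I$$

for $T=\nabla f^1$ and $T=\nabla f^2$. By convexity, these also hold for $T=\nabla f_t$, where $f_t=(1-t)f^1+tf^2$. They are preserved when $T$ and $b$ are translated by $t\kappa$.

The derivative of $\sigma_t(f_t)$ is the right side of (III.2) plus $|\Lambda|^{-1}\big((1-p)b_{k-1,k-1}+p\,b_{kk}\big)$. Apply Cauchy–Schwarz to row $k-1$ and to column $k$, now with three terms each. This bounds the derivative by $\sqrt{\ell^2+|\Lambda|^{-2}}$.

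The last assertion follows from $d_{L^2}=\kappa^2+\delta^2+2r_mr_n$ and (III.1). ∎

**Proposition III.5.** *On the Moyal space $\mathbb R^{2M}$, consider two tensor products of $M$ generalized coherent states. Let $\kappa_j$, $s_j$ and $d_j$ be the parameters and the spectral distance of the pair in the $j$-th plane. Their distance $d$ satisfies*

$$\sum_jd_j^2\le d^2\le\sum_j(\kappa_j^2+s_j^2).$$

*Both are equalities if $\kappa_js_j=0$ for every $j$.*

*Proof.* With fermionic annihilation operators $c_j$ acting on spinors, $i[D,f]=\sum_j(c_j^*T_j+c_jT_j^*)$, where $T_j=\nabla_jf$. Suppose its norm is at most $1$. Applying it to $\xi$ tensored with a fermionic basis vector gives

$$\sum_j\|T_j^\#\xi\|^2\le\|\xi\|^2$$

for every choice of $T_j^\#\in\{T_j,T_j^*\}$.

Follow the paths $\sigma_t$ in all planes at once, reversing a path when the energy decreases and using a pure translation when it is unchanged. By (III.2), the derivative is an average, over product basis vectors $\xi$, of sums of $M$ terms. The $j$-th term is at most $(\kappa_j^2+s_j^2)^{1/2}\|T_j^\#\xi\|$, with $T_j$ translated. Cauchy–Schwarz gives the upper bound.

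For the lower bound we argue as in [7]. Take planar test elements $f_j$, and put $f=\sum t_jf_j$ with $\sum t_j^2=1$. The operators $[D,f_j]$ anticommute, so $\|[D,f]\|\le1$. Apply the cutoff of lemma II.2 in each plane, then optimize over the $f_j$ and $t_j$. ∎

## IV The elliptic law

**Proposition IV.1.** *For all $m<n$ and $\kappa\ge0$,*

$$-\frac{n-m}n\ \le\ d_D-\mathcal E(\kappa,\delta)\ \le\ 4\sqrt{\frac{n-m}n}.$$

*Proof of the upper bound.* We replace the homothety of section II.1 by the loss channel of quantum optics. Let $u_0=\sqrt{m/n}$. For $u_0\le u\le1$, put

$$p_k=\binom nku^{2k}(1-u^2)^{n-k},\qquad\varphi_u=\sum_kp_k\omega_k,$$

so that $\varphi_1=\omega_n$. For a test element $f$, differentiation of the binomial law and (II.2) give

$$\frac d{du}\varphi_u(f)=\frac2u\sum_kkp_k(f_{kk}-f_{k-1,k-1})=\frac{\sqrt2}u\,\varphi_u(a^*\nabla f).$$

The state $\varphi_u$ is the average over $\vartheta$ of the vector states $\xi_\vartheta=\sum_k\sqrt{p_k}\,e^{ik\vartheta}|k\rangle$. Put $c=\kappa/(1-u_0)$ and $T=\alpha_{c(u-u_0)}\nabla f$. Then

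$$\frac d{du}\,\alpha_{c(u-u_0)}\varphi_u(f)=\operatorname{Re}\varphi_u\Big(\big(c+\tfrac{\sqrt2}ua^*\big)T\Big)\le\frac1{2\pi}\int_0^{2\pi}\Big\|\big(c+\tfrac{\sqrt2}ua\big)\xi_\vartheta\Big\|\,d\vartheta.$$

From $(k+1)p_{k+1}=(n-k)p_ku^2/(1-u^2)$ we get

$$\tfrac{\sqrt2}u\,a\,\xi_\vartheta=e^{i\vartheta}\sum_k\sqrt{Y(k)\,p_k}\;e^{ik\vartheta}|k\rangle,\qquad Y(k)=\frac{2(n-k)}{1-u^2}.$$

Under the law $(p_k)$, the variable $Y$ has mean $2n$ and variance $4nu^2/(1-u^2)$. Any nonnegative variable with positive mean satisfies

$$\mathbb E\big(\sqrt Y-\sqrt{\mathbb EY}\big)^2\le\operatorname{Var}Y/\mathbb EY.\tag{IV.1}$$

So the derivative is at most $\mathcal E(c,\sqrt{2n})+\sqrt2\,u/\sqrt{1-u^2}$. Integrating,

$$d_D(\varphi_{u_0},\alpha_\kappa\omega_n)\le\mathcal E\big(\kappa,\sqrt{2n}-\sqrt{2m}\big)+\sqrt{2(1-u_0^2)}.$$

At $u=u_0$, the level $K$ has mean $m$ and variance $m(1-u_0^2)$. Since $v_k\le\sqrt{2k}-\sqrt{2k-2}$, convexity and (IV.1) give

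$$d_D(\omega_m,\varphi_{u_0})\le\mathbb E\big|\sqrt{2K}-\sqrt{2m}\big|\le\sqrt{2(1-u_0^2)}.$$

For $m=0$ the left side is zero.

Finally, $\sqrt{2n}-\sqrt{2m}-\delta=e_m-e_n$, where $e_k=(r_k+\sqrt{2k})^{-1}$. As $e_m\le1$ and $e_n/e_m\ge u_0$, this difference lies between $0$ and $1-u_0\le\sqrt{1-u_0^2}$. The three errors add up to at most $(2\sqrt2+1)\sqrt{1-m/n}$.

*Proof of the lower bound.* The Husimi measure $Q^1_{\omega_k}$ is rotation invariant, and its radius $R_k$ has density

$$\phi_k(r)=\frac{r^{2k+1}e^{-r^2/2}}{2^kk!}.$$

For $k\ge1$ and $\eta=1/(2k)$,

$$\phi_k=\eta r^2\phi_{k-1}=\phi_{k-1}-\eta(r\phi_{k-1})'.\tag{IV.2}$$

The means $\rho_k=\mathbb ER_k$ therefore satisfy $\rho_k=(1+\eta)\rho_{k-1}$. Stirling's lower bound for $k!$ gives $\max\phi_k=\phi_k(r_k)\le\sqrt{(2k+1)/(2\pi k)}<1$.

Let $t=\kappa/(\rho_n-\rho_m)$, $g(y)=\mathcal E(t,y)$ and $G_k=\mathbb Eg(R_k/\rho_k)$. Apply lemma II.3, testing $W_1$ with the function $z\mapsto|z+t\rho_m|$:

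$$d_D\ge\rho_nG_n-\rho_mG_m=(\rho_n-\rho_m)G_n-\rho_m(G_m-G_n).\tag{IV.3}$$

On $(0,\infty)$, the function $g$ is convex with slopes in $[0,1]$. So $G_n\ge g(1)$ by Jensen's inequality, and $g''$ is a positive measure of mass at most $1$.

Put $Y=R_{k-1}/\rho_k$. By (IV.2), the density of $Y$ is at most $1/(\eta\rho_ky^2)$, and

$$G_{k-1}-G_k=\mathbb E\big[g((1+\eta)Y)-g(Y)-\eta Yg'(Y)\big].$$

Taylor's formula with integral remainder then gives

$$G_{k-1}-G_k\le\frac1{\eta\rho_k}\int g''(db)\int_{b/(1+\eta)}^b\frac{(1+\eta)y-b}{y^2}\,dy.$$

The inner integral equals $(1+\eta)\log(1+\eta)-\eta$, which is at most $\eta^2/2$. Thus

$$G_{k-1}-G_k\le\frac\eta{2\rho_k}=\frac12\Big(\frac1{\rho_{k-1}}-\frac1{\rho_k}\Big).$$

Summing over $k$ and inserting in (IV.3),

$$d_D\ge\mathcal E(\kappa,\rho_n-\rho_m)-\tfrac12(1-\rho_m/\rho_n).\tag{IV.4}$$

It remains to compare the $\rho_k$ with the $r_k$. Multiplying the inequalities $\frac{k-1}k\le\frac{2k}{2k+1}\le\sqrt{\frac k{k+1}}$ gives

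$$\frac mn\le\frac{\rho_m}{\rho_n}\le\sqrt{\frac{m+1}{n+1}}.$$

Also $\rho_n=\sqrt2\,\Gamma(n+\frac32)/\Gamma(n+1)\ge r_n$, by log-convexity of the Gamma function. Therefore

$$\delta-(\rho_n-\rho_m)\le r_n\sqrt{\frac{m+1}{n+1}}-r_m\le\frac{n-m}{2n}.$$

The last inequality holds because the squares of the two terms differ by $(n-m)/(n+1)$, and their sum is at least $2$. So replacing $\rho_n-\rho_m$ by $\delta$ in (IV.4) costs at most $(n-m)/(2n)$. The last term of (IV.4) is bounded by the same amount. ∎

**Corollary IV.2.** *For $m<n$,*

$$d_D\ge\Big(\frac{2\sqrt2}\pi-\sqrt{\frac3n}\Big)d'_L,\qquad|d_D-\mathcal E(\kappa,\delta)|\le\frac{7\,d'_L}{\sqrt{n-m}}.$$

*The set of limit values of $d_D/d'_L$ as $n\to\infty$ is exactly $[2\sqrt2/\pi,1]$. The same holds as $d'_L\to\infty$.*

*Proof.* The inequalities follow from proposition IV.1, (II.1) and the bound $\delta\ge(n-m)/\sqrt{3n}$. Together with $d_D\le d'_L$, the first shows that every limit value as $n\to\infty$ lies in the interval. The second, with $m=0$ and $\kappa/\delta$ fixed, shows that every value of (II.1) occurs. If $d'_L\to\infty$ with $n$ bounded, then $\kappa\to\infty$, and the ratio tends to $1$ because $d_D\ge\kappa$. ∎

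For example, with $m=0$ and $\kappa=\sqrt{2n+1}-1$, both the energy and the translation diverge, and the ratio tends to $2\sqrt2/\pi$.

**Remark IV.3.** For $m=\kappa=0$, the difference $d_D-\mathcal E=s-\delta$ tends to $1+\zeta(1/2)/\sqrt2\approx-0.033$. So a uniformly bounded error, and a uniform relative error of order $(n-m)^{-1/2}$, are the best possible orders.

## V Asymptotic equivalence of length and distance

When $n-m$ stays bounded, the upper error in proposition IV.1 can exceed the distance itself. Adjacent and non-adjacent levels then behave differently.

### V.1 Adjacent levels

**Proposition V.1.** *If $n=m+1$, then for every $\kappa\ge0$,*

$$d_D\ge(1-3n^{-1/3})\sqrt{\kappa^2+s^2}.$$

*Proof.* We build an element that separates the two levels optimally and is almost invariant under translations along the first axis.

Let $\nu=\lfloor n^{1/3}\rfloor$, and $\chi_l=(1-|l|/\nu)_+$ for $l\in\mathbb Z$. Define a bounded real symmetric matrix by

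$$g_{jk}=(-1)^l\chi_lv_n\quad\text{if }k-j=2l\text{ and }j+k\ge2n,$$

and $g_{jk}=0$ otherwise. Then $\omega_n(g)=v_n=s$ and $\omega_{n-1}(g)=0$. The entry

$$(\nabla g)_{jk}=\sqrt{2(j+1)}\,g_{j+1,k}-\sqrt{2k}\,g_{j,k-1}$$

vanishes unless $k-j=2l+1$ with $|l|<\nu$, and $j+k+1\ge2n$. There are two cases.

- If $j+k+1=2n$, the entry is $(-1)^l\chi_l\sqrt{1-l/n}$.
- If $j+k+1>2n$, its modulus is $\chi_lv_n\big|\sqrt{2(j+1)}-\sqrt{2k}\big|\le\sqrt2\,|l|\chi_l/n$.

Consequently $\nabla g=J+R_0$, where

$$J=\sum_{|l|<\nu}(-1)^l\chi_l\,|n-1-l\rangle\langle n+l|.$$

Summing the norms of the diagonals of $R_0$,

$$\|R_0\|\le\frac{\sqrt2}n\sum_l|l|\chi_l=\frac{\sqrt2\,(\nu^2-1)}{3n}\le\frac{\nu^2}{2n}.$$

The matrix $J$ lies on a single antidiagonal, so $\|J\|\le1$. The entries of $J+J^*$ on that antidiagonal are $(-1)^l(\chi_l-\chi_{l+1})$, so $\|J+J^*\|\le1/\nu$. Hence $\nabla g=i\Sigma+R$, where $\Sigma=(J-J^*)/2i$ is a selfadjoint contraction and

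$$\|R\|\le\epsilon:=\frac1{2\nu}+\frac{\nu^2}{2n}\le\frac32n^{-1/3}.$$

In particular $\|\partial_1g\|=\|\operatorname{Re}R\|\le\epsilon$, which gives $\alpha_\kappa\omega_n(g)\ge s-\epsilon\kappa$.

Now take $f=q_1\cos\beta+g\sin\beta$. Since $\|\cos\beta+i\Sigma\sin\beta\|\le1$, we have $\|\nabla f\|\le1+\epsilon$. Moreover $\alpha_\kappa\omega_n(f)-\omega_{n-1}(f)\ge(1-\epsilon)\ell$. Lemma II.2 gives $d_D\ge\frac{1-\epsilon}{1+\epsilon}\,\ell\ge(1-2\epsilon)\ell$. ∎

### V.2 Non-adjacent levels

**Proposition V.2.** *If $n\ge m+2$, then*

$$d_D\le\big(1-10^{-6}\cos^4\beta\,\sin^8\beta\big)\sqrt{\kappa^2+s^2}.$$

*Proof.* Assume $\kappa>0$, and fix a test element. We show that (III.2) cannot be nearly saturated on two consecutive steps.

Write $e_k=|k\rangle$ and $\psi_k=e_k\cos\beta+e_{k-1}\sin\beta$, so that $B_k=\operatorname{Re}\langle\psi_k,Te_k\rangle$. Put $x=\langle\psi_k,\psi_{k+1}\rangle=\cos\beta\sin\beta$. At any time $t$,

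$$B_k+B_{k+1}=\frac12\sum_\pm\operatorname{Re}\big\langle\psi_k\pm\psi_{k+1},\,T(e_k\pm e_{k+1})\big\rangle\le\sqrt{1+x}+\sqrt{1-x}\le2-\frac{x^2}4.$$

Let $\eta=x^2/8$. At the common endpoint of steps $k$ and $k+1$, one of the two indices $j$ therefore satisfies $B_j\le1-\eta$. Call that step *slow*.

On step $j$ one has $dT/dp=i\,v_j\cot\beta\,[q_2,T]$. Since $q_2^2\le2N+1$,

$$\Big|\frac{dB_j}{dp}\Big|\le v_j\cot\beta\,\big(\|q_2\psi_j\|+\|q_2e_j\|\big)\le2r_jv_j\cot\beta\le3\cot\beta.$$

On a slow step, we thus have $B_j\le1-\eta/2$ on an interval of values of $p$ of length

$$\lambda=\frac{\eta\tan\beta}6=\frac{\cos\beta\sin^3\beta}{48}.$$

The integral of $p$ over this interval is at least $\lambda^2/2$. So the mean of $(1-p)A_j+pB_j$ over the step is at most $1-\eta\lambda^2/4$.

Every step is slow or adjacent to a slow step. Since $v_{j-1}\le\sqrt2\,v_j$ and $v_{j+1}\le v_j$, the slow steps have total length at least $1/(2+\sqrt2)>1/4$. Integrating (III.2) gives $d_D\le(1-\eta\lambda^2/16)\,\ell$, and $\eta\lambda^2/16=\cos^4\beta\sin^8\beta/294912$. ∎

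**Proposition V.3.** *Consider any sequence of pairs with $m<n$, and put $\tau=\kappa/\delta$. Then $d_D/d'_L\to1$ if and only if*

$$\min\Big\{\frac1\tau,\ \ \frac1n+\tau,\ \ \frac1n+(n-m-1)\Big\}\longrightarrow0.$$

*Proof.* Suppose the minimum tends to $0$. Passing to subsequences, we may assume that one of its three terms does.

- If $\tau\to\infty$, use $d_D\ge\kappa$.
- If $n\to\infty$ and $\tau\to0$, use $d_D\ge s$ and (III.1).
- If $n=m+1\to\infty$, use proposition V.1 and (III.1).

In each case the lower limit of the ratio is at least $1$, and $d_D\le d'_L$ concludes.

Conversely, suppose the minimum is bounded away from $0$ along a subsequence. Then $\tau$ is bounded. Along a further subsequence, either $m$ and $n$ are constant, or $n\to\infty$.

In the first case, $s<\delta$ and proposition III.1 keep the ratio away from $1$. In the second, eventually $n\ge m+2$ and $\tau$ is bounded away from $0$. By (III.1), $\beta$ then stays in a compact subset of $(0,\pi/2)$, and proposition V.2 keeps the ratio away from $1$. ∎

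### V.3 Large translations of arbitrary states

**Proposition V.4.** *Let $\varphi,\tilde\varphi$ be states, pure or not, with finite second moments and vanishing first moments. Let $\mu,\tilde\mu$ be the laws of $q_2$ in these states. As $\kappa\to+\infty$,*

$$d_D(\alpha_\kappa\varphi,\tilde\varphi)=\kappa+\frac{W_2(\mu,\tilde\mu)^2}{2\kappa}+o(1/\kappa).$$

*Proof.* Write $\Delta(\kappa)=2\kappa\big(d_D(\alpha_\kappa\varphi,\tilde\varphi)-\kappa\big)$. Let $\mu_w,\tilde\mu_w$ be the second marginals of $Q^w_\varphi$ and $Q^w_{\tilde\varphi}$. Lemmas II.3 and II.1 give

$$\liminf\Delta\ge W_2(\mu_w,\tilde\mu_w)^2.$$

The right side tends to $W_2(\mu,\tilde\mu)^2$ as $w\to0$.

For the upper bound, fix $0<\epsilon<1/2$ and apply the triangle inequality to the chain

$$\alpha_\kappa\varphi,\qquad\alpha_{(1-\epsilon)\kappa}\varphi^w,\qquad\alpha_{\epsilon\kappa}\tilde\varphi^w,\qquad\tilde\varphi.$$

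By (II.3), (II.4) and lemma II.1, the first and last links each have length at most

$$\epsilon\kappa+\frac{w^2}{2\epsilon\kappa}+o(1/\kappa).$$

By lemmas II.3 and II.1, the middle link has length at most

$$(1-2\epsilon)\kappa+\frac{W_2(\mu_w,\tilde\mu_w)^2}{2(1-2\epsilon)\kappa}+o(1/\kappa).$$

Therefore

$$\limsup\Delta\le\frac{W_2(\mu_w,\tilde\mu_w)^2}{1-2\epsilon}+\frac{2w^2}\epsilon.$$

Let $w\to0$, and then $\epsilon\to0$. ∎

This yields the exact size of the discrepancy in the two limits considered in [13].

**Corollary V.5.** *For fixed $m<n$, put $W=W_2(h_m^2\,dx,\ h_n^2\,dx)$. Then $W\le s<\delta$, and*

$$d'_L-d_D\sim\frac{\delta^2-W^2}{2\kappa}\qquad(\kappa\to\infty).$$

*For fixed $m$ and $\kappa$,*

$$\lim_{n\to\infty}(d'_L-d_D)=\sum_{k>m}(r_k-r_{k-1}-v_k)\in(0,\infty).$$

*Proof.* Proposition V.4 gives the expansion in $\kappa$, and comparing it with proposition III.1 gives $W\le s$. As $n\to\infty$, one has $d'_L-\delta\to0$. Also $d_D-s\to0$, since $s\le d_D\le\sqrt{\kappa^2+s^2}$. The terms of the series are positive and $O(k^{-5/2})$. ∎

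## VI Conclusion

On generalized coherent states, the modified quantum length is an upper bound for the spectral distance, and it never exceeds it by more than a factor $4/3$. The former is the root mean square displacement between the two classical orbits. The latter is the mean displacement, up to a few Planck lengths. These two averages agree asymptotically when either the translation or the change of radius dominates, which accounts for the two limits of [13].

Adjacent levels are the only further case of agreement, and this case has no counterpart for the classical orbits. For $\kappa=\delta$ and $n=m+1\to\infty$, the spectral distance exceeds the classical transport cost by the factor $\pi/(2\sqrt2)$.

The exact value of $c_*=\inf d_D/d'_L$ remains open. We have shown that $3/4<c_*\le2\sqrt2/\pi$. By corollary IV.2, for any $c<2\sqrt2/\pi$ the inequality $d_D\ge c\,d'_L$ can fail for only finitely many pairs of levels. We have neither proved nor disproved that $c_*=2\sqrt2/\pi$.
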